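# A counting proof of the Morales–Tanaka Assmus–Mattson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morales and Tanaka proved an Assmus–Mattson theorem for codes over commutative association schemes using the representation theory of the Terwilliger algebra. We prove it at full strength from one averaging identity and inclusion–exclusion. The proof works for any partition of the nonzero symbols of the alphabet, whether or not it comes from an association scheme. We also prove the two supplements by which Morales and Tanaka weaken their hypothesis.

## 1. Introduction

### Previous results

The Assmus–Mattson theorem [1] gives conditions under which the supports of the words of each Hamming weight in a linear code form a $t$-design. Other proofs and extensions for Hamming weights appear in [2, 9, 10, 12, 13]. Delsarte [5, Theorem 8.4] gave a version for cometric schemes. Tanabe [11] gave a version for symmetrized weights of $\mathbb Z_4$-linear codes.

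Morales and Tanaka [8, Theorem 3.1] proved a theorem for arbitrary, possibly nonlinear, codes over a commutative association scheme with $s$ classes. Weights become points of $\mathbb N^s$, and the number of weights is replaced by an interpolation degree. The only earlier proof of this theorem that I know is theirs (see also [7]). It develops the method of [12] and uses:

- the structure of the irreducible modules of the Terwilliger algebra of the Hamming scheme [8, Lemma 2.1];
- Terwilliger's description of the sum of the modules of displacement zero;
- a comparison of the modules of two Terwilliger algebras [8, Lemma 4.1];
- a characterization of $t$-designs by orthogonality to modules [8, Lemma 4.2];
- the vanishing of certain Krein parameters of the extended scheme.

### What is new

Section 3 gives a complete proof, less than a page long, that uses none of these tools and quotes no other result. It also needs no harmonic functions, orthogonal polynomials or MacWilliams identities. It shows that the association scheme axioms can be dropped from the theorem. Section 4 proves Supplements 3.2 and 3.3 of [8] by the same induction.

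The ingredients are classical. The averaging identity is Delsarte's observation that a code of dual distance $\delta^*$ is an orthogonal array of strength $\delta^*-1$ [3, Theorem 4.4]. Solving the resulting linear equations for block counts is a standard route to designs in the Hamming weight case; see [4] and [6, Chapter 6]. Isolating one weight by a multivariate interpolating polynomial comes from [8], which builds on [11]. The contribution here is that these ingredients give the whole theorem when they are combined with an induction on the strength of the design.

## 2. The theorem

Let $X=X_0\sqcup X_1\sqcup\dots\sqcup X_s$ be a partition of a finite set, where $X_0=\{0\}$ consists of one distinguished symbol. In [8], the symbol $0$ is the base vertex of a commutative association scheme $(X,\{R_i\}_{i=0}^s)$, and $X_i=\{a:(0,a)\in R_i\}$. Here the partition is arbitrary.

Write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. For $\alpha\in\mathbb N^s$, put $|\alpha|=\alpha_1+\dots+\alpha_s$. A word $x\in X^n$ has *support* $\operatorname{supp}(x)=\{\ell:x_\ell\ne0\}$ and *composition*
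$$
c(x)=(c_1(x),\dots,c_s(x)),\qquad c_i(x)=\sum_{\ell=1}^n\mathbf 1[x_\ell\in X_i].
$$
Thus $|\operatorname{supp}(x)|=|c(x)|$.

**Designs.** Fix a code $C\subset X^n$, with $1<|C|<|X|^n$ as in [8]. For $\alpha\in\mathbb N^s$ and $T\subseteq[n]$, put
$$
C_\alpha=\{x\in C:c(x)=\alpha\},\qquad
\lambda_\alpha(T)=\#\{x\in C_\alpha:T\subseteq\operatorname{supp}(x)\}.
$$
We say that $C_\alpha$ *supports a $t$-design* if $\lambda_\alpha$ is constant on the $r$-subsets of $[n]$ for each $r\le t$. Repeated blocks are allowed, as in [8].

**Dual distance.** Give the real functions on $X^n$ the inner product $\langle g,h\rangle=\sum_x g(x)h(x)$. Let $P_\ell$ be the operator that averages a function over its $\ell$th coordinate. The $P_\ell$ are commuting orthogonal projections. The primitive idempotents of the Hamming scheme are
$$
E_i=\sum_{\substack{J\subseteq[n]\\|J|=i}}\ \prod_{\ell\in J}(I-P_\ell)\prod_{\ell\notin J}P_\ell
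\qquad(0\le i\le n).
$$
From this formula, the $E_i$ are self-adjoint, their sum is $I$, and $E_0$ replaces a function by its mean. The *dual distance* of $C$ is
$$
\delta^*=\min\{i\ge1:E_i\mathbf 1_C\ne0\}.
$$

**Interpolation degree.** For a nonempty finite set $S\subset\mathbb R^s$, let $\mu(S)$ be the least $m$ such that every real function on $S$ is the restriction of a polynomial of degree at most $m$. Put $\mu(\varnothing)=-\infty$, so that an empty set imposes no condition below.

In [8], $\mu(S)$ is the largest degree occurring in a minimal degree interpolation space for $S$. This is the same number. By definition, such a space contains exactly one interpolant of each function on $S$, and that interpolant has the least possible degree.

**Theorem 1** (Morales and Tanaka [8, Theorem 3.1], for association schemes). *Let*
$$
S_r=\{\alpha\in\mathbb N^s: r\le|\alpha|\le n-r,\ C_\alpha\ne\varnothing\}.
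$$
*Suppose that $1\le t\le n$ and*
$$
\mu(S_r)<\delta^*-r\qquad(1\le r\le t).
$$
*Then $C_\alpha$ supports a $t$-design for every $\alpha$.*

## 3. The proof

**Lemma 2.** *Let $f$ be a real polynomial in $s$ variables with $\deg f+r<\delta^*$. Then $\sum_\beta f(\beta)\lambda_\beta(T)$ is the same for all $r$-subsets $T$ of $[n]$.*

*Proof.* The sum equals $\langle\mathbf 1_C,F_T\rangle$, where
$$
F_T(x)=f(c(x))\prod_{\ell\in T}\mathbf 1[x_\ell\ne0].
$$
Each $c_i$ is a sum of functions of one coordinate. Expanding $f$ therefore writes $F_T$ as a sum of functions, each depending on at most $\deg f+r<\delta^*$ coordinates. The operator $I-P_\ell$ kills every function that does not depend on $x_\ell$, so $E_iF_T=0$ for $i\ge\delta^*$. Since also $E_i\mathbf 1_C=0$ for $0<i<\delta^*$,
$$
\langle\mathbf 1_C,F_T\rangle
=\sum_{i=0}^n\langle\mathbf 1_C,E_iF_T\rangle
=\langle\mathbf 1_C,E_0F_T\rangle
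=\frac{|C|}{|X|^n}\sum_{x\in X^n}F_T(x).
$$
Permuting coordinates preserves $c(x)$, so the last sum depends on $T$ only through its size. ∎

*Proof of Theorem 1.* We show by induction on $r=0,1,\dots,t$ that every $\lambda_\beta$ is constant on $r$-sets. This is trivial for $r=0$. Let $1\le r\le t$, assume the claim for all smaller sizes, and let $T$ range over the $r$-subsets of $[n]$.

*Step 1: compositions $\beta\notin S_r$.* If $C_\beta=\varnothing$ or $|\beta|<r$, then $\lambda_\beta(T)=0$. Otherwise $|\beta|>n-r$, so no word of $C_\beta$ has support disjoint from $T$. By inclusion–exclusion,
$$
0=\sum_{U\subseteq T}(-1)^{|U|}\lambda_\beta(U).
$$
By induction, the sum of the terms with $U\ne T$ is independent of $T$. Hence so is $\lambda_\beta(T)$.

*Step 2: compositions $\alpha\in S_r$.* Choose a polynomial $f$ of degree at most $\mu(S_r)$ that equals $1$ at $\alpha$ and $0$ on the rest of $S_r$. By hypothesis, $\deg f+r<\delta^*$. So Lemma 2 shows that
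$$
\lambda_\alpha(T)+\sum_{\beta\notin S_r}f(\beta)\lambda_\beta(T)
$$
is independent of $T$. By Step 1, the sum over $\beta\notin S_r$ is independent of $T$. Hence so is $\lambda_\alpha(T)$. ∎

**Example.** The extended ternary Golay code shows what the induction does. With Hamming weights we have $n=12$, $\delta^*=6$, and nonzero weights $6,9,12$. For $r\le3$ we have $S_r=\{6,9\}$, and Step 2 separates these weights by a linear polynomial. For $r=4,5$, weight $9$ falls under Step 1, so $S_r=\{6\}$ and the constant polynomial suffices. This gives the well-known $5$-designs, although Lemma 2 supplies only one equation at $r=5$.

## 4. The two supplements

The first supplement discards compositions already known to give designs.

**Proposition 3** ([8, Supplement 3.2]). *Let $K\subseteq\mathbb N^s$, and suppose that $C_\beta$ supports a $t$-design for every $\beta\in K$. Then Theorem 1 holds with $S_r\setminus K$ in place of $S_r$.*

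*Proof.* For $\beta\in K$, the conclusion of Step 1 holds by assumption. Carry out Step 2 with $S_r\setminus K$ in place of $S_r$. ∎

The second supplement discards compositions of the dual code. Let $X$ be an abelian group with identity $0$, and let $C$ be a subgroup of $X^n$. Suppose that the character group has a partition $X^*=X_0^*\sqcup\dots\sqcup X_s^*$, with $X_0^*$ consisting of the trivial character, such that
$$
\sum_{a\in X_i}\chi(a)\quad\text{depends only on $i$ and on the class of $\chi$.}\tag{1}
$$
The dual partition of a translation association scheme, which is the one used in [8], has this property. Indeed, these sums are the eigenvalues of the adjacency matrices, up to complex conjugation, and the dual partition groups the characters by common eigenspace.

A word $\varepsilon\in(X^*)^n$ defines the character $\varepsilon(x)=\prod_\ell\varepsilon_\ell(x_\ell)$ of $X^n$. It also has a composition with respect to the partition of $X^*$. Let $C^\perp$ be the group of characters trivial on $C$, and let $D_\gamma$ be the set of its words of composition $\gamma$. By orthogonality of characters,
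$$
\mathbf 1_C=\frac1{|C^\perp|}\sum_{\varepsilon\in C^\perp}\varepsilon.\tag{2}
$$
In particular, the condition written $\boldsymbol E_\gamma\hat C\ne0$ in [8] means $D_\gamma\ne\varnothing$.

Let $N_\gamma(T,\rho)$ count the words of $D_\gamma$ whose restriction to $T$ has composition $\rho$. Following [8], call $D_\gamma$ *weakly $t$-balanced* if $N_\gamma(T,\rho)$ depends only on $|T|$ and $\rho$ whenever $|T|\le t$. The set $D_0$ contains only the trivial character, so it is always weakly $t$-balanced.

**Proposition 4** ([8, Supplement 3.3]). *In this setting, let $L\subseteq\mathbb N^s$, and suppose that $D_\gamma$ is weakly $t$-balanced for every $\gamma\in L$. Then Theorem 1 and Proposition 3 hold with $\delta^*$ replaced by*
$$
\delta_L^*=\min\{|\gamma|:\gamma\notin L\cup\{0\},\ D_\gamma\ne\varnothing\},
$$
*where $\min\varnothing=\infty$.*

*Proof.* The dual distance entered only through Lemma 2. It therefore suffices to prove the conclusion of that lemma when $r\le t$ and $\deg f+r<\delta_L^*$. Fix such $f$ and $r$, and define $F_T$ as before for $r$-sets $T$. By (2),
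$$
\sum_\beta f(\beta)\lambda_\beta(T)=\frac1{|C^\perp|}\sum_\gamma\sum_{\varepsilon\in D_\gamma}\Phi(T,\varepsilon),
\qquad
\Phi(T,\varepsilon):=\sum_{x\in X^n}F_T(x)\varepsilon(x).\tag{3}
$$

Suppose that $\varepsilon\in D_\gamma$ with $\gamma\notin L\cup\{0\}$. Then $\varepsilon$ has more than $\deg f+r$ nontrivial entries. Each term in the expansion of $F_T$ is therefore independent of some coordinate at which $\varepsilon$ is nontrivial. Summing over that coordinate first gives $\Phi(T,\varepsilon)=0$.

Next we show that $\Phi(T,\varepsilon)$ always depends only on the composition $\gamma$ of $\varepsilon$ and the composition $\rho$ of its restriction to $T$. The function $F_T$ is constant on each box $X_{i_1}\times\dots\times X_{i_n}$. The sum of $\varepsilon$ over this box is
$$
\prod_{\ell=1}^n\ \sum_{a\in X_{i_\ell}}\varepsilon_\ell(a).
$$
So, by (1), $\Phi(T,\varepsilon)$ depends on $\varepsilon$ only through the classes of its entries. It is also unchanged when one permutation of coordinates is applied to both $T$ and $\varepsilon$. Up to such a permutation, $\gamma$ and $\rho$ determine the $r$-set $T$ together with the sequence of classes. We may therefore write $\Phi(T,\varepsilon)=\varphi(\gamma,\rho)$, setting $\varphi=0$ on pairs that cannot occur.

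Now (3) becomes
$$
\sum_\beta f(\beta)\lambda_\beta(T)=\frac1{|C^\perp|}\sum_{\gamma\in L\cup\{0\}}\ \sum_\rho N_\gamma(T,\rho)\,\varphi(\gamma,\rho).
$$
Every $D_\gamma$ in this sum is weakly $t$-balanced, so the right side is independent of $T$. ∎

The remaining supplements of [8], numbered 3.4 and 3.6, are tools for estimating or computing $\mu(S)$. They concern polynomial interpolation alone and can be used with the results above without change.
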